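\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\Gamma}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\mt}{\mathbf{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
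\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LE}{\Lambda^{\mathrm{e}}}
\newcommand{\LO}{\Lambda^{\mathrm{o}}}
\newcommand{\KE}{\mathcal{K}^{\mathrm{e}}}
\newcommand{\KO}{\mathcal{K}^{\mathrm{o}}}
\newcommand{\phikm}{\varphi_{\mathrm{KM}}}

\begin{document}

\title[Class group twists of traces]{Class group twists of traces of harmonic Maa\ss{} forms and central $L$-values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alfes proved that the traces of CM values of a harmonic Maa\ss{} form $f$ of weight $-2k$, twisted by a genus character, are coefficients of forms of half-integral weight. She also related the holomorphy of these forms to quadratic twists of a central $L$-value. We extend both statements to characters of arbitrary order, for every level and every $k\geq1$, by lifting pairs of harmonic Maa\ss{} forms to Siegel modular forms of degree two. Suppose that the shadow of $f$ is a newform $G$, and let $\chi$ be an unramified anticyclotomic character of a real or imaginary quadratic field $K$ satisfying the Heegner hypothesis. We show that the $\chi$-components of the lifts of $f$ are holomorphic exactly when $L(G/K,\chi,k+1)=0$.
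\end{abstract}

\maketitle

\section{Introduction and statement of results}

Zagier \cite{Za} discovered that the traces of singular moduli, and their twists by genus characters, have modular generating series. Bruinier and Funke \cite{BF2} explained this by a theta lift, which Alfes and Ehlen \cite{AE} adapted to the twists. Bruinier and Ono \cite{BO} lifted forms of weight $-2$ and found a finite formula for the partition function.

Alfes \cite[Theorem 1.1]{Al} treated harmonic Maa\ss{} forms $f$ of weight $-2k$ and square-free level. Consider the traces of $R^kf$ in discriminant $-d|\Delta|$, twisted by the genus character $\chi_\Delta$. For even $k$ they give, after multiplication by $d^{k/2}$, the coefficients of a form of weight $3/2+k$. For odd $k$ they give, after multiplication by $d^{-(k+1)/2}$, those of a form of weight $1/2-k$. When $G=\xi_{-2k}f$ is a newform, the holomorphy of the latter form is governed by the vanishing of $L(G,\Delta,k+1)$. Bringmann, Guerzhoy and Kane \cite{BGK} studied level one using Poincar\'e series. Alfes-Neumann and Schwagenscheidt \cite{AS} constructed the lift to weight $1/2-k$ for all levels and both parities.

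All of these twists are quadratic. Indeed, the index of a coefficient records only a discriminant, and a general class group character belongs to a single discriminant. Here we remove this restriction from both halves of Alfes' theorem. We let the index be a binary quadratic form, so that the generating series become Siegel modular forms.

Throughout, $N$ is any positive integer, $\G=\G_0(N)$, $k\geq1$ and $0\leq l\leq k$. We write $H^+_{-2k}(N)$ for the space of harmonic Maa\ss{} forms $f$ of weight $-2k$ for which $\xi f=2iy^{-2k}\overline{\partial f/\partial\bar z}$ is a cusp form, and $M^!_{-2k}(N)$ for the weakly holomorphic ones. Iterating the raising operator $R_n=2i\frac{\partial}{\partial z}+ny^{-1}$ gives the function $R^kf$ of weight $0$.

Let $K$ be an imaginary quadratic field of discriminant $D\equiv r^2\pmod{4N}$ with $2w_K$ units. Every ideal class $\fa$ determines a Heegner point $\alpha_{\fa,r}\in\G\backslash\h$. For $f\in H^+_{-2k}(N)$, $g\in H^+_{-2l}(N)$, a class group character $\chi$ and a class $\fc$ we put
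\[
\mt_{\chi,r}(f)=\frac1{w_K}\sum_{\fa}\chi(\fa)R^kf(\alpha_{\fa,r}),\qquad
\mt_r(f,g;\fc)=\frac1{w_K}\sum_{\fa}R^kf(\alpha_{\fc\fa,r})\,R^lg(\alpha_{\fa,r}).
\]
Then $\sum_\fc\chi(\fc)\mt_r(f,g;\fc)=w_K\,\mt_{\chi,r}(f)\,\mt_{\bar\chi,r}(g)$. The values of a modular function $g$ at the Heegner points can be prescribed freely. Hence the numbers $\mt_r(f,g;\fc)$ encode the twisted traces of $f$ for every $\chi$.

We write $Z=X+iY$ for the variable in the Siegel half-space of degree two. A function $\Lambda(Z)$ has weight $\Sym^j\otimes\det^n$ if its values are homogeneous polynomials of degree $j$ in $\eta\in\C^2$ and
\[
\Lambda(\gamma Z)(\eta)=\det J(\gamma,Z)^n\,\Lambda(Z)({}^tJ(\gamma,Z)\eta)
\]
for $\gamma$ in a congruence subgroup of $\Sp_4(\Z)$, with the usual automorphy factor $J$. We call it a \emph{Siegel Maa\ss{} form} if, outside finitely many Humbert surfaces, it is a real analytic eigenfunction of the centre of $U(\mathfrak{sp}_4)$. It is \emph{nearly meromorphic} if it is a polynomial in $Y^{-1}$ with meromorphic coefficients.

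Our forms have expansions $\sum_Tc(T,Y)e(\tr TZ)$ for large $Y$ (see Proposition \ref{prop:fourier}). For $T>0$, the \emph{radial coefficient} is the mean value of $c(T,tT^{-1})(\eta)$ on the ellipse $T[\eta]=1$, for large $t$. For a meromorphic lift of scalar weight this is the ordinary Fourier coefficient.

\begin{theorem}\label{intro:thm1}
Let $f\in H^+_{-2k}(N)$, $g\in H^+_{-2l}(N)$ and $r\in\Z/2N\Z$. The theta lifts $\LE(Z,f,g)$ and $\LO(Z,f,g)$ of Section \ref{sec:lift} are Siegel Maa\ss{} forms with the following properties. In (1) and (2), $T$ is a positive definite form of fundamental discriminant $D\equiv r^2\pmod{4N}$ with ideal class $\fc$.
\begin{enumerate}
\item The lift $\LE$ has weight $\Sym^{2l}\otimes\det^{k-l+2}$ and radial coefficients
\[
|D|^{(k-l)/2}\left(\mt_r(f,g;\fc)+(-1)^{k+l}\,\mt_{-r}(f,g;\fc^{-1})\right).
\]
\item The lift $\LO$ has weight $\Sym^{2k}\otimes\det^{1-k-l}$ and radial coefficients
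\[
|D|^{-(k+l+1)/2}\left(\mt_r(f,g;\fc)-(-1)^{k+l}\,\mt_{-r}(f,g;\fc^{-1})\right).
\]
\item If $f$ and $g$ are weakly holomorphic, both lifts are nearly meromorphic. In this case $\LE$ is meromorphic for $k=l$, and $\LO$ is meromorphic for $(k,l)\neq(1,0)$. If $g$ is constant, then $\LE$ is meromorphic for every $f\in H^+_{-2k}(N)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} covers all $T>0$ and arbitrary congruence conditions. For $g=1$ it gives the coefficients in Alfes' theorem, from $\LE$ for even $k$ and from $\LO$ for odd $k$ (see Section \ref{sec:ex}).
\end{remark}

Our main result concerns the non-holomorphic part of $\LO$. Now let $K$ be real or imaginary. Let $\chi$ be a unitary Hecke character of $K$ which is unramified at all finite places and trivial on the ideles of $\Q$. It may have infinite order. Averaging the Fourier coefficients of discriminant $D$ against $\chi$ gives the \emph{$\chi$-component} of the lift (see \eqref{eq:bessel}). We call it holomorphic if it does not depend on $Y$. Let $L(G/K,\chi,s)$ be the Rankin--Selberg $L$-function, normalized to have centre $k+1$.

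\begin{theorem}\label{intro:thm2}
Let $f\in H^+_{-2k}(N)$ be such that $G=\xi f$ is a newform of level $N$. Let $K$ be a quadratic field of discriminant $D\equiv r^2\pmod{4N}$ in which all primes dividing $N$ split, and let $\chi$ be as above. The following are equivalent.
\begin{enumerate}
\item The $\chi$-component of $\LO(Z,f,g)$ is holomorphic for every $g$ in $M^!_0(N)$ or $M^!_{-2}(N)$.
\item $L(G/K,\chi,k+1)=0$.
\end{enumerate}
\end{theorem}

For the genus character of $D=\Delta\Delta'$, the $L$-value is the product $L(G,\Delta,k+1)L(G,\Delta',k+1)$ that occurs in \cite{Al}. For all other $\chi$ the twist is by an irreducible two-dimensional representation. The proof also shows that the hypothesis on $f$ for $\LO$ in Theorem \ref{intro:thm1} (3) cannot be dropped.

\begin{corollary}\label{intro:cor}
Let $N=1$ and let $g\in M^!_{-2l}(1)$ be non-constant. If $\LO(Z,f,g)$ is meromorphic, then $f$ is weakly holomorphic.
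\end{corollary}

\begin{remark}
We do not compute the coefficients of square discriminant, which play the role of the principal part. We also make no claim about central derivatives.
\end{remark}

Our lifts are singular analogs of the Yoshida lift \cite{Yo}. For cusp forms it is well known that Bessel periods of such lifts factor into toric periods \cite{PT,HN}. The kernel of $\LE$ is built from the forms of Kudla--Millson \cite{KM} and Funke--Millson \cite{FM}, and that of $\LO$ is a two-variable version of the Millson kernel in \cite{AS}. The regularization follows Borcherds \cite{Bo}, and the choice $Y=tT^{-1}$ is the attractor contour of \cite{DMZ}. A different lift to degree two, from a single Shimura curve, is studied in \cite{BLM}.

In Section \ref{sec:prelim} we describe the quadratic space and its relation to class groups. Section \ref{sec:theta} introduces the two kernels. We prove Theorem \ref{intro:thm1} in Section \ref{sec:lift}, and Theorem \ref{intro:thm2} and its corollary in Section \ref{sec:L}. We close with two examples.

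\section{Preliminaries}\label{sec:prelim}

Let $V=M_2(\Q)$, with the bilinear form of signature $(2,2)$ given by $(x,x)=2\det x$. The group $H=\SL_2(\R)^2$, with complexified Lie algebra $\fh$, acts on $V_\R$ by $h.x=h_2xh_1^{-1}$. For $z=(z_1,z_2)\in\C^2$ we define $x(z)$ and the isotropic vector $u=u(z)$ by
\[
x(z)=(1,-z_2)\,x\binom{z_1}{1}=(x,u(z)).
\]
Then $(u(z),u(w))=(z_1-w_1)(z_2-w_2)$ and $(h.x)(hz)=x(z)/(j(h_1,z_1)j(h_2,z_2))$. Taking the span of $\Re u$ and $\Im u$ identifies $\h^2$ with the set of negative planes in $V_\R$. We write $z_j=x_j+iy_j$ and $\partial_j=\partial/\partial z_j$.

For a pair $\lambda=(\lambda_1,\lambda_2)\in V_\R^2$ we view $\lambda(z)$, $(\lambda,v)$ and the matrix entries $a,b,c,d$ as column vectors. We attach to $\lambda$ the three quadratic forms
\[
T(\lambda)[\eta]=\det(\eta_1\lambda_1+\eta_2\lambda_2),\quad Q_1(z_1)=\det(\lambda(z),\partial_2\lambda(z)),\quad Q_2(z_2)=\det(\partial_1\lambda(z),\lambda(z)).
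\]
Put $T=T(\lambda)$, $D=-4\det T$ and $(w_1,w_2)^\perp=(w_2,-w_1)$. The identity $\det x=x(z)\partial_1\partial_2x(z)-\partial_1x(z)\partial_2x(z)$ gives
\begin{equation}\label{eq:Q1Q2}
Q_1(z_1)Q_2(z_2)=T[\lambda(z)^\perp].
\end{equation}
At a zero $\alpha$ of $\lambda(z)$, with Jacobian $\cJ=\det(\partial_1\lambda,\partial_2\lambda)$, it also gives
\begin{equation}\label{eq:zero}
T[\eta]=-(\eta\cdot\partial_1\lambda)(\eta\cdot\partial_2\lambda),\qquad \cJ^2=D,\qquad Q_j(\alpha_j)=0,\qquad Q_j'(\alpha_j)=\cJ.
\end{equation}
If $T>0$, there is exactly one zero $\alpha\in\h^2$, namely the plane orthogonal to $\lambda$. There $\cJ=\epsilon(\lambda)i\sqrt{|D|}$ with $\epsilon(\lambda)=\pm1$.

Let $\phi:V^2\to\C$ be $\G^2$-invariant, supported on a lattice and periodic modulo a sublattice. Let $\overline\G_\lambda$ be the stabilizer of $\lambda$ in $\G^2/\{\pm(1,1)\}$. For $T>0$ we define the finite sums
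\[
\mt^\pm(f,g;T)=\sum_{\substack{\lambda\in\G^2\backslash V^2\\ T(\lambda)=T,\ \epsilon(\lambda)=\pm1}}\frac{\phi(\lambda)}{|\overline\G_\lambda|}\,R^kf(\alpha_1)\,R^lg(\alpha_2).
\]

\subsection{A lattice related to class groups}\label{sec:lattice}
In Theorems \ref{intro:thm1} and \ref{intro:thm2} we take $\phi=\phi_r$. This is the characteristic function of the integral $\lambda$ with $N\mid c$ for which the middle coefficient of $Q_1$ is $r$ modulo $2N$. The same congruence then holds for $Q_2$, since the two middle coefficients differ by $2\det(b,c)$. Both leading coefficients are divisible by $N$.

Let $K$ be a quadratic field of discriminant $D\equiv r^2\pmod{4N}$, with ring of integers $\cO$. Put $\fn=(N,\frac{r+\sqrt D}2)$, $\vartheta=\frac{D+\sqrt D}2$, $\beta^0={}^t(\vartheta,1)$ and $E=K\otimes\R$. Define $\iota:E\to M_2(\R)$ by $\iota(t)\beta^0=t\beta^0$. A basis of $E$ is \emph{positive} if it has the orientation of $\beta^0$. We write $E^1$ and $\cO^1$ for the elements of norm one.

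Let $\cT$ be the compact group of lattices $t\fa\subset E$ modulo $\R^\times$, where $t\in E^\times$ and $\fa$ is a fractional ideal. Its identity component is $E^1/\cO^1$, and its component group is the narrow class group. Its characters are the $\chi$ of Theorem \ref{intro:thm2}. We represent elements of $\cT$ by lattices with the covolume of $\cO$.

Each $\fa\in\cT$ has a positive basis $\beta=h_\fa\beta^0$ such that $N\beta_1,\beta_2$ is a basis of $\fn\fa$. This defines $h_\fa\in\G\backslash\SL_2(\R)$, and $h_{t\fa}=h_\fa\iota(t)$ for $t\in E^1$. We define $h'_\fa$ in the same way using $\bar\fn$. For $D<0$ the Heegner points are $\alpha_{\fa,r}=h_\fa\vartheta$ and $\alpha_{\fa,-r}=h'_\fa\vartheta$. The next lemma is a form of Bhargava's cube law \cite{Bh}.

\begin{lemma}\label{lem:orbits}
Let $\mu$ be a positive basis of $\fc\in\cT$, and let $T_\mu[\eta]=\Nm(\eta\cdot\mu)$. The $\G^2$-orbits in the support of $\phi_r$ with $T(\lambda)=T_\mu$ are represented by
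\[
(h_{\fc\fa},h_\fa).\iota(\mu)\qquad\text{and, if $D<0$, also by}\qquad (h'_{\fc^{-1}\fa},h'_\fa).\iota(\bar\mu),
\]
where $\fa$ runs through the narrow class group. The stabilizers are isomorphic to $\cO^1$. For $D<0$ the two families have $\epsilon=1$ and $\epsilon=-1$, so that $\mt^\pm(f,g;T_\mu)=\mt_{\pm r}(f,g;\fc^{\pm1})$.
\end{lemma}

\begin{proof}
Rescale $\fc$ by an element of positive norm so that it becomes a fractional ideal. Then $T_\mu[\eta]=\Nm(\eta\cdot\mu)/\Nm\fc$. If $T(\lambda)=T_\mu$, then $\lambda_1\lambda_2^{-1}$ and $\mu_1/\mu_2$ have the same characteristic polynomial. Hence there are bases $\beta,\beta'$ of $K$, unique up to a common factor, with $\lambda_j\beta'=\mu_j\beta$. They have the same orientation, since $\det\lambda_j$ and $\Nm\mu_j$ have the same sign. If $D>0$, the common factor can be used to make them positive. If $D<0$ and they are negative, we conjugate $\mu$, $\beta$ and $\beta'$.

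Consider the first case. The point $\alpha=(\beta_1'/\beta_2',\beta_1/\beta_2)$ is a zero of $\lambda(z)$, and $\partial_2\lambda=-\mu\beta_2/\beta_2'$ there. So \eqref{eq:zero} gives $\cJ=(\mu_1\bar\mu_2-\bar\mu_1\mu_2)/\Nm\fc=\sqrt D$. Writing $Q_j=[a_j,b_j,c_j]$, we get $\alpha_j=(-b_j+\sqrt D)/2a_j$. Thus $\beta$ and $\beta'$ span fractional ideals $\fa$ and $\fa'$. Comparing $\det\lambda_j$ with $\Nm\mu_j$ shows that the inclusion $\fc\fa\subset\fa'$ is an equality. Moreover
\[
\Z N\beta_1+\Z\beta_2=\Big(N,\tfrac{b_2+\sqrt D}2\Big)\fa,
\]
and this is $\fn\fa$ exactly when $b_2\equiv r\pmod{2N}$. The same holds for $\beta'$.

Conversely, such bases of $\fa$ and $\fc\fa$ define an integral $\lambda$ with $N\mid c$, because $\mu_j\beta_2\in\fn\fc\fa$. Changing these bases is the action of $\G^2$. The remaining freedom is a common factor of positive norm, which gives the narrow class group and the stabilizers. After conjugation the argument is the same, with $\cJ=-\sqrt D$, $\bar\fn$ and $\bar\fc$.
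\end{proof}

\subsection{The Weil representation and differential operators}\label{sec:weil}
Let $\omega$ be the Weil representation of $\Sp_4(\R)\times H$ on functions on $V_\R^2$. Let $\cS$ be the space of polynomial multiples of $e^{-\pi\|\lambda\|^2}$, where $\|\lambda\|^2$ is the sum of the squares of all entries. The subspace $\cS_0=\omega(\mathfrak{sp}_4)\cS$ contains every non-trivial $U(2)$-type. For $\varphi\in\cS$ the series
\[
\theta(s,h,\varphi)=\sum_{\lambda\in V^2}\phi(\lambda)\,\omega(s)\varphi(h^{-1}.\lambda)
\]
is left invariant under $\G^2$ and under a congruence subgroup of $\Sp_4(\Z)$.

A $U(2)$-equivariant vector of functions in $\cS$ corresponds to a function $\varphi(\lambda,Y)e(\tr T(\lambda)Z)$ whose theta series has a weight in $Z$. We work with the factor $\varphi(\lambda,Y)$. Put
\[
\sigma=\pi Y\,\overline{\lambda(z)}/(y_1y_2)\in\C^2.
\]
The Gaussian $\det(Y)e^{-\sigma\cdot\lambda(z)}$ has weight $0$. For $v\in V_\C$ let $\nabla_v={}^t(\nabla_{v,1},\nabla_{v,2})$ consist of the derivatives in $\lambda_1$ and $\lambda_2$ in the direction $v$, and let
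\[
A(v)=(\lambda,v)-\tfrac1{4\pi}Y^{-1}\nabla_v.
\]
These are the Howe operators (see \cite{KM,FM}). Applying $A(v)$ tensors the weight with the standard representation, and applying $\nabla_v$ tensors it with the dual. The entries of the $A(v)$ commute. So for a polynomial $P(\lambda)$ we can define $P(A)$ by substituting $A(v)$ for $(\lambda,v)$. Finally, the iterated lowering operators in $Z$ act on $\varphi(\lambda,Y)$ as the iterated derivatives in the entries of $Y^{-1}$ \cite[\S13]{Sh}. We write $\delta$ for a first derivative of this kind.

Let $\cA$ be the $\fh$-module generated by $h\mapsto(f|h_1)(i)\,(g|h_2)(i)$. A \emph{kernel} is a differential form $\cK(\lambda,Y;f,g)$ on $\h^2$ which is a polynomial in $\lambda$ times $e^{-\sigma\cdot\lambda(z)}$, is given by a bilinear differential operator in $f(z_1)$ and $g(z_2)$, and satisfies
\begin{equation}\label{eq:equiv}
h^*\cK(h.\lambda,Y;f,g)=\cK(\lambda,Y;f|h_1,g|h_2)\qquad(h\in H).
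\end{equation}
At $Z=i1_2$, a kernel of top degree pulls back to a sum of functions $F(h)\varphi(h^{-1}.\lambda)$, that is, to an element of $\cA\otimes\cS$. We call it \emph{exact} if it is the exterior derivative of a kernel of degree $3$. It then lies in $\fh(\cA\otimes\cS)$.

\section{Theta Functions}\label{sec:theta}

\subsection{The Kudla-Millson kernel}
For $x\in V_\R$ put $\varrho=\pi|x(z)|^2/(y_1y_2)$. The Kudla-Millson form $\varphi^0(x)$ is the smooth closed $(1,1)$-form which equals $\frac i{2\pi}\partial\bar\partial\int_\varrho^\infty e^{-t}\frac{dt}t$ where $x(z)\neq0$. For $Y=B\,{}^tB$ let
\[
\phikm(\lambda,Y)=\varphi^0((\lambda B)_1)\wedge\varphi^0((\lambda B)_2).
\]
This form is independent of $B$, has weight $\det^2$, and satisfies $\int_{\h^2}\phikm=1$ if $T(\lambda)>0$ (see \cite{KM,Ku}).

We need two identities:
\begin{equation}\label{eq:km}
\delta\phikm=\partial\bar\partial\psi,\qquad \nabla_{v,j}\phikm=\partial\big(v(z)\psi_j\big)+\bar\partial\big(v(\bar z)\overline{\psi_j}\big).
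\end{equation}
Here $v$ is constant, and $\psi$ and $v(z)\psi_j$ are $H$-equivariant polynomial multiples of the Gaussian. The first identity follows from $t\frac{d}{dt}\varphi^0(\sqrt tx)=-\frac i{2\pi}\partial\bar\partial e^{-t\varrho}$ (compare \cite[Theorem 4.4]{BF1}), since the rescalings of one column of $B$ span all directions in $Y$. The second follows from
\[
\nabla_v\varphi^0(x)=\partial(v(z)\psi^0)+\bar\partial(v(\bar z)\overline{\psi^0}),\qquad \psi^0=\tfrac i{2\pi}e^{-\varrho}\,\bar\partial\varrho/x(z).
\]

Let $\cP_k$ be the space of polynomials of degree at most $2k$, with the action of weight $-2k$. It has an invariant pairing with $\langle(\,\cdot-w)^{2k},p\rangle=p(w)$. Let $s_f(z)\in\cP_k$ be the Taylor polynomial $\sum_{j\leq2k}\frac{\partial^jf}{\partial z^j}(z)(\,\cdot-z)^j/j!$. It is the unique $p\in\cP_k$ with $R^jp(z)=R^jf(z)$ for $j\leq 2k$, so it is equivariant. We have
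\begin{equation}\label{eq:ds}
\frac{\partial s_f}{\partial z}=\frac{1}{(2k)!}\frac{\partial^{2k+1}f}{\partial z^{2k+1}}\,(\,\cdot-z)^{2k},\qquad \frac{\partial s_f}{\partial\bar z}=\mathrm{const}\cdot\overline{\xi f(z)}\,(\,\cdot-\bar z)^{2k}.
\end{equation}
The first sum telescopes, and the second formula holds because $\partial f/\partial\bar z$ is a multiple of $(z-\bar z)^{2k}\overline{\xi f}$. In particular $s_f$ is a harmonic function.

Put $\Pi(w)=Q_1(w_1)^{k-l}(\eta\cdot\lambda(w))^{2l}$. For $p\in\cP_k\otimes\cP_l$ let $P_p(\lambda)=\langle p,\Pi\rangle$. We define
\[
\KE=P_{\mathbf s(z)}(A)\,\phikm,\qquad \mathbf s(z)=s_f(z_1)\otimes s_g(z_2).
\]
This kernel has weight $\Sym^{2l}\otimes\det^{k-l+2}$. The polynomial $\Pi(w)$ involves only $(\lambda,v)$ for $v$ in the isotropic plane spanned by $u(w)$ and $\partial_2u(w)$. For such $v$ the operators $(\lambda,v)$ and $\nabla_v$ all commute. In particular $P_p(A)1=P_p(\lambda)$.

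\begin{proposition}\label{prop:exacte}
If $f$ and $g$ are holomorphic, all derivatives of $\KE$ in $Y^{-1}$ of order greater than $2k$ are exact. If in addition $k=l$, then $\delta\KE$ is exact. The latter also holds if $g$ is constant and $f$ is harmonic.
\end{proposition}

\begin{proof}
In all cases $\partial\bar\partial\mathbf s=0$. For a $(1,1)$-form $\psi$ we therefore have $\mathbf s\,\partial\bar\partial\psi=d(\mathbf s\,\bar\partial\psi+\partial\mathbf s\wedge\psi)$. By \eqref{eq:km}, every term in which a derivative in $Y^{-1}$ falls on $\phikm$ is exact. Since $P_p(A)$ has degree at most $2k$ in $Y^{-1}$, the first claim follows.

It remains to treat $(\delta P_{\mathbf s}(A))\phikm$. Each term of $\delta\,\Pi(w)(A)$ has a factor $\nabla_{v,j}$ with $v=u(w)$ or $v=\partial_2u(w)$, which we move to the right. By \eqref{eq:km},
\[
(\delta\,\Pi(w)(A))\phikm=\partial\Psi(w)+\bar\partial\Psi'(w),
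\]
where the terms of $\Psi(w)$ have a factor $v(z)$ and those of $\Psi'(w)$ a factor $v(\bar z)$. The vector $\partial_2u(w)$ enters only through $u(w)\wedge\partial_2u(w)$. Hence $\Psi$ and $\Psi'$ are equivariant polynomials in $w$ with values in $\cP_k\otimes\cP_l$, like $\Pi$. Up to an exact kernel we are left with $-\langle\partial\mathbf s,\Psi\rangle-\langle\bar\partial\mathbf s,\Psi'\rangle$.

Now $\Psi(w)=0$ for $w_1=z_1$, and $\Psi'(w)=0$ for $w_1=\bar z_1$. By \eqref{eq:ds} the derivatives of $s_f$ contribute nothing. This settles the case of constant $g$. If $k=l$, only $v=u(w)$ occurs. Then $\Psi(w)$ also vanishes for $w_2=z_2$, and $\partial s_g$ contributes nothing either.
\end{proof}

\subsection{The residue kernel}
Consider the $H$-invariant form
\[
\kappa=e^{-\sigma\cdot\lambda(z)}\,d\sigma_1\wedge d\sigma_2\wedge dz_1\wedge dz_2.
\]
Differentiating $\sigma$ shows that $\kappa$ is a constant times $\det(Y)\,\Omega(z)\,e^{-\sigma\cdot\lambda(z)}\,d\mathrm{vol}$, where
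\[
\Omega(z)=\det\big(\lambda(z_1,\bar z_2),\lambda(\bar z_1,z_2)\big)/(y_1y_2).
\]
Thus $\kappa$ arises from the Gaussian by applying $\Omega(z)(A)$, and it has weight $\det$. For a polynomial $P$ we have
\begin{equation}\label{eq:uops}
\nabla_{\bar u}(P(\sigma)\kappa)=4y_1y_2\,\sigma P(\sigma)\kappa,\qquad A(u)(P(\sigma)\kappa)=\frac{\partial P}{\partial\sigma}\,\kappa.
\end{equation}
By the first formula, the kernel
\[
\KO=f(z_1)g(z_2)\;Q_2(z_2)(A)^{k-l}\big(\det(\eta,\sigma)^{2k}\kappa\big)
\]
has weight $\Sym^{2k}\otimes\det^{1-k-l}$. It satisfies \eqref{eq:equiv} because $\sigma$ and $Q_2$ have weights $(1,1)$ and $(0,-2)$ in $z$.

Let $v=\frac i{2y_1}u(\bar z_1,z_2)=\partial_1u+\frac i{2y_1}u$. Then $Q_2(z_2)(A)=\det(A(v),A(u))$, and $\nabla_v$ annihilates $\sigma$, $\lambda(z)$ and $(\lambda,v)$. The second formula in \eqref{eq:uops} now gives
\begin{equation}\label{eq:explicit}
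\KO=C\,f(z_1)g(z_2)\det(Y)\det(\eta,\sigma)^{k+l}\Big((\eta\cdot(\lambda,v))^{k-l}\,\Omega(z)+\ell(Y^{-1})\Big)e^{-\sigma\cdot\lambda(z)}d\mathrm{vol}.
\end{equation}
Here $C\neq0$, and $\ell$ is a linear form with coefficients that are smooth in $z$.

\begin{proposition}\label{prop:exacto}
If $f$ and $g$ are holomorphic, then $\delta\KO$ is exact. Moreover, replacing $Q_2(z_2)(A)$ by $Q_2(z_2)$ changes $\KO$ by an exact form.
\end{proposition}

\begin{proof}
The form $P(\sigma)\kappa$ is the pullback of a closed holomorphic form on $\C^2\times\h^2$ under $z\mapsto(\sigma,z)$. Cartan's formula gives
\[
\delta(P(\sigma)\kappa)=d\big(P(\sigma)e^{-\sigma\cdot\lambda(z)}(\delta\sigma_1\,d\sigma_2-\delta\sigma_2\,d\sigma_1)\wedge dz_1\wedge dz_2\big).
\]
For constant $v$ the same formula holds with $\nabla_{v,j}$ in place of $\delta$, with the extra term $-(v,u)\sigma_jP(\sigma)\kappa$. The primitive has type $(2,1)$, so $d$ commutes with holomorphic factors. We may therefore let $v$ depend holomorphically on $z$. For $v=u$ and $v=\partial_1u$ the extra term vanishes.

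Now $Q_2(z_2)(A)=\det(A(\partial_1u),A(u))$ is built from commuting operators with holomorphic coefficients. Each of its terms that involves $Y^{-1}$ contains $\nabla_u$ or $\nabla_{\partial_1u}$. Both claims follow. The primitives are equivariant, since $\partial_1u$ enters only through $\partial_1u\wedge u$.
\end{proof}

By construction, both kernels satisfy
\begin{equation}\label{eq:B}
\cK(\lambda B,Y)(\eta)=\cK(\lambda,BY\,{}^tB)(B\eta)\qquad(B\in\SL_2(\R)).
\end{equation}
For $B\in\mathrm{GL}_2(\R)$ this holds up to a power of $\det B$.

\subsection{The theta function at the cusps}
Consider pairs $M=(M_1,M_2)$ of vectors $M_1=\binom a{a^*}$ and $M_2=\binom c{c^*}$ in $\Q^4$. Put
\[
q(M)=a\cdot c^*-c\cdot a^*,\qquad M(Z,z_2)=(Z\ 1)(M_1-z_2M_2).
\]
We write $|w|_Y^2={}^t\bar wY^{-1}w$ and $\|M_j\|_Z=|(Z\ 1)M_j|_Y$. Up to sign, $q$ is the imaginary part of this hermitian form, and
\begin{equation}\label{eq:majorant}
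|M(Z,z_2)|_Y^2=\|M_1-x_2M_2\|_Z^2+y_2^2\|M_2\|_Z^2-2y_2\,q(M).
\end{equation}

\begin{lemma}\label{lem:mixed}
Let $\varphi\in\cS$, $Z=s(i1_2)$ and $z=h(i,i)$. Then
\[
\theta(s,h,\varphi)=y_1^2\sum_M\hat\phi(M)\,P\Big(\sqrt{\tfrac{y_1}{y_2}}(M_1-x_2M_2),\sqrt{y_1y_2}\,M_2\Big)\,e(q(M)z_1)\,e^{-\pi\frac{y_1}{y_2}|M(Z,z_2)|_Y^2}.
\]
Here $\hat\phi$ is bounded and supported on a lattice. The polynomial $P$ depends smoothly on $s$ and on the $\mathrm{SO}(2)^2$-component of $h$. If $\varphi\in\cS_0$, then $P(0)=0$.
\end{lemma}

\begin{proof}
Apply Poisson summation in $(b,d)$. The partial Fourier transform carries $\omega$ to the model in which $\Sp_4$ and the second $\SL_2$ act linearly on $M$, while the first $\SL_2$ acts by the Weil representation of $q$. Completing the square gives the formula for the Gaussian, with $P=1$. Polynomial multiples of the Gaussian transform into polynomial multiples. Evaluation at $M=0$ is $\Sp_4$-invariant, so it vanishes on $\cS_0$.
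\end{proof}

At the other cusps we replace $\phi$ by a translate under $\SL_2(\Z)^2$. Taking adjugates in $V$ exchanges the roles of $z_1$ and $z_2$.

\section{The Theta Lift}\label{sec:lift}

Let $\mathrm{ht}(z)=\max_{\gamma\in\SL_2(\Z)}\Im(\gamma z)$. Fix a smooth function $\Upsilon$ which is $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and put $\Upsilon_R(h)=\Upsilon(\mathrm{ht}(z_1)/R)\Upsilon(\mathrm{ht}(z_2)/R)$. For $F\in\cA$ and $\varphi\in\cS_0$ we define
\[
\Lambda(s,F\otimes\varphi)=\lim_{R\to\infty}\int_{\G^2\backslash H}\Upsilon_R(h)F(h)\theta(s,h,\varphi)\,dh.
\]

\begin{proposition}\label{prop:conv}
The limit exists locally uniformly for $Z$ outside a finite union $\cH$ of Humbert surfaces of square discriminant. It is smooth and commutes with the action of $\mathfrak{sp}_4$. Near $\cH$ it is bounded by a negative power of a local equation of $\cH$. It vanishes on $\fh(\cA\otimes\cS_0)$.
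\end{proposition}

\begin{proof}
Let $s$ range over a compact set, and let $F=F_1\otimes F_2$. At each cusp, $F_1$ is the sum of a constant term $O(y_1^{-k})$, an exponentially small part, and finitely many terms $p_n(y_1)e(-nz_1)$ with $n>0$ and $p_n$ of polynomial growth. The same holds for $F_2$ with $l$ in place of $k$.

Fix a large $R_0$, and average $F\theta$ over $x_j$ for each $j$ with $\mathrm{ht}(z_j)>R_0$. We claim that the result is integrable, uniformly in $s$. It suffices to work at the cusp $(\infty,\infty)$ with $y_1\geq y_2$ and $y_1>R_0$. We use Lemma \ref{lem:mixed} and \eqref{eq:majorant}. The term $M=0$ vanishes.

First let $y_2>R_0$. The terms with $M_2\neq0$ sum to $O(e^{-\varepsilon y_1y_2})$, which dominates the growth of $F$ if $R_0$ is large. The terms with $M_2=0$ are independent of $x_1$ and $x_2$, and they sum to $O(y_1^2e^{-\varepsilon y_1/y_2})$. They meet only the constant term of $F$. Their contribution is
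\[
\ll\int_{R_0}^\infty\int_{y_2}^\infty y_2^{-k-l}\,e^{-\varepsilon y_1/y_2}\,\frac{dy_1dy_2}{y_2^2}\ll\int_{R_0}^\infty y_2^{-k-l-1}dy_2<\infty.
\]

Now let $y_2\leq R_0$, so that $z_2$ lies in a compact set. Then $\theta=O(e^{-\varepsilon y_1})$, and only the terms $p_n(y_1)e(-nz_1)$ need attention. Averaging over $x_1$ selects the $M$ with $q(M)=n$, and the factor $e(nz_1)$ cancels the growth. By \eqref{eq:majorant} we have $|M(Z,z_2)|_Y\gg|M|$ for all but finitely many such $M$, and these terms have an integrable sum. For the remaining ones put
\[
E_M(Z)=\det\big((Z\ 1)M_1,(Z\ 1)M_2\big)=\det\big(M(Z,z_2),(Z\ 1)M_2\big).
\]
Then $|M(Z,z_2)|_Y\gg|E_M(Z)|$, so each contributes $\ll\int_{R_0}^\infty y_1^Ce^{-\varepsilon y_1|E_M(Z)|^2}dy_1$. After scaling $M$ to be integral, $E_M(Z)=0$ is a singular relation of discriminant $q(M)^2$. These discriminants are bounded. This proves the claim and the bound near $\cH$.

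For $W\in\fh$, the functions $\Upsilon_R$ and $W\Upsilon_R$ are uniformly bounded and independent of the averaged variables. They tend to $1$ and $0$, respectively. Dominated convergence gives the existence of the limit, and
\[
\int\Upsilon_R\,W(F\theta)=-\int(W\Upsilon_R)F\theta\longrightarrow0.
\]
Since $\cS_0$ is stable under $\mathfrak{sp}_4$, all derivatives in $s$ converge as well.
\end{proof}

The weights of $\KE$ and $\KO$ are non-trivial, so both kernels lie in $\cA\otimes\cS_0$. We let $\LE(Z,f,g)$ and $\LO(Z,f,g)$ be their lifts, viewed as functions of $Z$. The centre of $U(\mathfrak{sp}_4)$ acts on $\cS$ through the centre of $U(\fh)$ \cite{Pr}, and the latter acts on $\cA$ by scalars. By Proposition \ref{prop:conv} the lifts are eigenfunctions, hence real analytic. So they are Siegel Maa\ss{} forms of the stated weights.

\begin{proof}[Proof of Theorem \ref{intro:thm1} (3)]
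The actions of $U(2)$ and $\fh$ commute. Hence an exact kernel without a $U(2)$-invariant component lies in $\fh(\cA\otimes\cS_0)$, and its lift vanishes. The centre of $U(2)$ acts on $\KE$ and $\KO$ with weights $2k+4$ and $2-2l$. Each lowering subtracts $2$. So the lowerings of high order have no invariant component, and neither has the first lowering of $\KE$. The first lowering of $\KO$ can have one only if $l=0$ and $\Sym^{2k}\otimes\Sym^2$ has an $\SL_2$-invariant, that is, if $(k,l)=(1,0)$.

Propositions \ref{prop:exacte} and \ref{prop:exacto} now show that, outside $\cH$, the lifts are holomorphic or polynomial in $Y^{-1}$ in the cases claimed. The holomorphic coefficients of such a polynomial are combinations of its lowerings. They are meromorphic along $\cH$ by the bound in Proposition \ref{prop:conv}.
\end{proof}

We turn to the Fourier expansion.

\begin{proposition}\label{prop:fourier}
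There is a $y_0$ such that for $Y>y_01_2$, outside a locally finite union of hyperplanes, the lifts are smooth in $X$. If $T$ is anisotropic over $\Q$, then
\begin{equation}\label{eq:unfold}
c(T,Y)=2\sum_{\substack{\lambda\in\G^2\backslash V^2\\T(\lambda)=T}}\phi(\lambda)\int_{\overline\G_\lambda\backslash\h^2}\cK(\lambda,Y;f,g).
\end{equation}
The right hand side converges absolutely and is smooth for all $Y>y_01_2$.
\end{proposition}

\begin{proof}
Let $M$ be integral with $q(M)\neq0$, and suppose that $E_M(Z)=0$. Then the two vectors $(Z\ 1)M_j$ span a complex line, so their parallelogram has area $|q(M)|$. Since $\|M_1\|_Z^2\geq Y[a]$ for every real $M_1$, this area is at least $\sqrt{\det Y}\,|\det(a,c)|$. For bounded $q(M)$ and large $Y$ we get $\det(a,c)=0$. Then $E_M$ is an affine function of $Z$ with real coefficients, and its imaginary part confines $Y$ to a hyperplane.

Outside these hyperplanes we may integrate over $X$ before letting $R\to\infty$. If $T(\lambda)$ is anisotropic, then $c\neq0$, at every cusp. Also $\|h^{-1}.\lambda\|^2\geq|c|^2y_1y_2$. So on Siegel sets the sum of the absolute values of the terms of $\theta$ with $T(\lambda)=T$ is $O(e^{-\varepsilon y_0y_1y_2})$, where $\varepsilon$ depends only on $\phi$. For large $y_0$ this dominates the growth of $f$ and $g$, and we can unfold.
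\end{proof}

We use \eqref{eq:unfold} to define $c(T,Y)$ on the hyperplanes too. If the lift is meromorphic, $c(T,Y)$ is continuous and locally constant off the hyperplanes, hence constant.

\begin{theorem}\label{thm:main}
Normalize $\LE$ and $\LO$ by suitable non-zero constants depending only on $k$ and $l$. Then for every $\phi$ and every $T>0$ their radial coefficients are
\[
|D|^{\frac{k-l}2}\big(\mt^++(-1)^{k+l}\mt^-\big)(f,g;T)\qquad\text{and}\qquad|D|^{-\frac{k+l+1}2}\big(\mt^+-(-1)^{k+l}\mt^-\big)(f,g;T).
\]
\end{theorem}

Together with Lemma \ref{lem:orbits}, this completes the proof of Theorem \ref{intro:thm1}.

\begin{proof}
Fix $\lambda$ with $T(\lambda)=T$, let $Y=tT^{-1}$, and put $I(f,g)=\int_{\h^2}\cK(\lambda,Y;f,g)$. The stabilizer of $\alpha$ in $H$ acts by $h.\lambda=\lambda B(h)$, where $h\mapsto B(h)$ maps onto $\mathrm{SO}(T)$. These $B$ satisfy $BY\,{}^tB=Y$. By \eqref{eq:equiv} and \eqref{eq:B}, the $\mathrm{SO}(T)$-average of $I(f,g)$ in $\eta$ is $I(f^0,g^0)$. Here $f^0$ and $g^0$ are the averages of $f$ and $g$ over the stabilizers of $\alpha_1$ and $\alpha_2$.

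The function $Q_1^{k+1}\xi f^0$ is holomorphic, rotation invariant and zero at $\alpha_1$. Thus $\xi f^0=0$, and $f^0$ is a constant multiple of $Q_1^k$. Averaging does not change $R^kf(\alpha_1)$, and $R^k(Q_1^k)(\alpha_1)=k!(2i\cJ)^k$. The same applies to $g$, so
\begin{equation}\label{eq:average}
I(f^0,g^0)=\frac{R^kf(\alpha_1)\,R^lg(\alpha_2)}{k!\,l!\,(-2\epsilon(\lambda)\sqrt{|D|})^{k+l}}\;I(Q_1^k,Q_2^l).
\end{equation}

For $\KE$, the section $\mathbf s$ is now the constant $p=Q_1^k\otimes Q_2^l$. Hence
\[
I(Q_1^k,Q_2^l)=P_p(A)\int_{\h^2}\phikm=P_p(A)1=\langle p,\Pi\rangle.
\]
Put $e_j=w_j-\alpha_j$ and $e_j'=(w_j-\bar\alpha_j)/(\alpha_j-\bar\alpha_j)$. Then $Q_j=\cJ e_je_j'$ and $\lambda(w)=e_1e_2'\,\partial_1\lambda+e_1'e_2\,\partial_2\lambda$. The monomial $(e_1e_1')^k$ pairs non-trivially only with itself, with value $(-1)^k/\binom{2k}k$, and similarly for $e_2$. By \eqref{eq:zero}, the relevant coefficient of $\Pi$ is $\cJ^{k-l}\binom{2l}l(-T[\eta])^l$. Therefore
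\[
I(Q_1^k,Q_2^l)=\tbinom{2k}k^{-1}|D|^k\,T[\eta]^l.
\]

For $\KO$ we use Proposition \ref{prop:exacto}, Stokes' theorem and \eqref{eq:Q1Q2}. They show that
\[
I(Q_1^k,Q_2^l)=\int_{\h^2}T[w^\perp]^k\det(\eta,\sigma)^{2k}\,\kappa,\qquad w=\lambda(z),
\]
and that this does not depend on $Y$. Let $t\to\infty$. The integral concentrates at $\alpha$, where $w$ is a local coordinate with Jacobian $\cJ$. The limit is a Gaussian integral over $\C^2$ of total mass $4\pi^2/\cJ$. Integration by parts replaces $\sigma$ by $\partial/\partial w$, so
\[
I(Q_1^k,Q_2^l)=\frac{4\pi^2}{\cJ}\det\Big(\eta,\frac\partial{\partial w}\Big)^{2k}T[w^\perp]^k=\frac{4\pi^2(2k)!}{\epsilon(\lambda)\,i\sqrt{|D|}}\,T[\eta]^k.
\]
Inserting these values into \eqref{eq:average} and \eqref{eq:unfold} proves the theorem.
\end{proof}

\section{Central $L$-values}\label{sec:L}

We keep the notation of Section \ref{sec:lattice}. Let $\phi=\phi_r$, and let $c(T,Y)$ be the coefficients of $\LO$. For $\fc\in\cT$ choose a positive basis $\mu={}^tB\beta^0$, with $B$ in a fixed compact subset of $\SL_2(\R)$. For large $Y$, the $\chi$-component of the lift is the Bessel period
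\begin{equation}\label{eq:bessel}
\cB_\chi(Y)(\eta)=\int_\cT\chi(\fc)\;c\big(T_\mu,B^{-1}Y\,{}^tB^{-1}\big)(B^{-1}\eta)\,d\fc.
\end{equation}
The integrand does not depend on the basis, by \eqref{eq:B} and the $\SL_2(\Z)$-invariance of $\phi_r$. For a function $F$ on $\h$ which has even weight for $\G$, we put
\[
F_\chi=\int_\cT\chi(\fa)\,F|h_\fa\,d\fa,\qquad F'_\chi=\int_\cT\chi(\fa)\,F|h'_\fa\,d\fa.
\]
These functions transform under $\iota(E^1)$ by $\bar\chi$, and $\xi(f_\chi)=(\xi f)_{\bar\chi}$. Let $\lambda^+=\iota(\beta^0)$ and $\lambda^-=\iota(\overline{\beta^0})$, and put
\[
I^\pm(Y;f_*,g_*)=\int_{\iota(\cO^1)\backslash\h^2}\KO(\lambda^\pm,Y;f_*,g_*),
\]
where $\iota(\cO^1)$ acts diagonally.

\begin{proposition}\label{prop:factor}
Up to a non-zero constant, $\cB_\chi(Y)$ equals $I^+(Y;f_\chi,g_{\bar\chi})$ if $D>0$, and
$I^+(Y;f_\chi,g_{\bar\chi})+I^-(Y;f'_{\bar\chi},g'_\chi)$ if $D<0$.
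\end{proposition}

\begin{proof}
We have $\iota(\mu)=\lambda^+B$. By \eqref{eq:unfold}, \eqref{eq:equiv} and \eqref{eq:B}, the first family in Lemma \ref{lem:orbits} contributes a constant times $\sum_\fa I^+(Y;f|h_{\fc\fa},g|h_\fa)$ to the coefficient in \eqref{eq:bessel}. The diagonal action of $\iota(E^1)$ fixes $\lambda^+$. So the summand depends only on the component of $\fa$ in $\cT$, and the sum is a multiple of an integral over $\cT$. Now write $\chi(\fc)=\chi(\fc\fa)\bar\chi(\fa)$ and integrate. The second family is treated in the same way.
\end{proof}

For $D<0$ we say that $\chi$ has \emph{type} $m$ if $\chi(t\cO)=t^{2m}$ for $t\in E^1$. A function has type $m$ if $F|\iota(t)=t^{-2m}F$. Thus $F_\chi$ and $F'_\chi$ have the type of $\chi$. Let $\zeta=(z-\vartheta)/(z-\bar\vartheta)$. A holomorphic function of weight $-2n$ and type $m$ is a multiple of
\begin{equation}\label{eq:type}
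(z-\bar\vartheta)^{2n}\zeta^{m+n},
\end{equation}
and it is zero if $m<-n$.

The next result is the key local statement. It is uniform in the sign of $D$ and in the archimedean component of $\chi$.

\begin{proposition}\label{prop:local}
Let $f_*$ be harmonic of weight $-2k$ and let $g_*\neq0$ be holomorphic of weight $-2l$ on $\h$. Suppose that they transform under $\iota(E^1)$ by mutually inverse unitary characters. Then $I^\pm(Y;f_*,g_*)$ is independent of $Y$ if and only if $f_*$ is holomorphic.
\end{proposition}

\begin{proof}
Such functions solve ordinary differential equations with regular singularities. Their invariant norms therefore grow at most exponentially in the distance from the fixed point, or the geodesic, of $\iota(E^1)$. The Gaussian decays doubly exponentially there, which justifies the use of Stokes' theorem and of Laplace's method. If $f_*$ is holomorphic, the claim follows from Proposition \ref{prop:exacto}. Assume now that $\xi f_*\neq0$.

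Let $D<0$. By \eqref{eq:type}, $\xi f_*$ has type $k+j$ for some $j\geq1$, and it vanishes to order exactly $j-1$ at $\vartheta$. So $f_*$ has type $-k-j$. It equals $(z-\bar\vartheta)^{2k}\bar\zeta^{\,j}$ times a function of $|\zeta|^2$ which is non-zero at $0$. The function $g_*$ has type $k+j$, so it vanishes to order exactly $k+l+j$.

Near $(\vartheta,\vartheta)$ use the coordinate $w=\lambda^\pm(z)$, and write $z_i-\vartheta=a_i\cdot w+O(|w|^2)$. Put $Y=tY_0$ in \eqref{eq:explicit} and rescale $w$ by $t^{-1/2}$. The leading term is the Gaussian moment of
\[
\overline{(a_1\cdot w)}^{\,j}\,\det(\eta,\sigma)^{k+l}\,(a_2\cdot w)^{k+l+j}.
\]
In Wick's formula each antiholomorphic linear factor is paired with $a_2\cdot w$. Hence
\[
I^\pm=C\,t^{-j}\,(\eta\cdot\partial_1\lambda^\pm)^{k-l}\det(\eta,a_2)^{k+l}\,({}^t\bar a_1Y_0^{-1}a_2)^j+O(t^{-j-1/2})
\]
with $C\neq0$. The vectors $a_1$, $a_2$ and $\partial_1\lambda^\pm$ are non-zero, so the main term is non-zero for generic $Y_0$. Thus $I^\pm$ is not constant.

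Let $D>0$. Conjugate $\iota(E)$ to the diagonal matrices and use \eqref{eq:B}. We may then assume that $\lambda(z)={}^t(z_1,-z_2)$. Write $z_j=ir_je^{i\theta_j}$ and $\rho=\log(r_1/r_2)$. For some real $\nu$ we have
\[
f_*=z_1^{k+i\nu}U(\theta_1),\qquad g_*=\mathrm{const}\cdot z_2^{l-i\nu}.
\]
The function $\xi f_*$ is a non-zero multiple of a power of $z_1$. It has no zeros, so $U'(0)\neq0$. For $Y=t1_2$ we find
\[
\sigma\cdot\lambda(z)=\frac{2\pi t\cosh\rho}{\cos\theta_1\cos\theta_2},\qquad\Omega(z)=\frac{2i\sin(\theta_1+\theta_2)}{\cos\theta_1\cos\theta_2}.
\]
In particular $I^\pm\to0$ as $t\to\infty$. For holomorphic $f_*$ the integral is constant, hence zero. So we may subtract $U(0)z_1^{k+i\nu}$ and assume that $U(0)=0$.

The integrand is invariant under simultaneous scaling of $z_1$ and $z_2$. In the transverse variables, the exponent has a unique non-degenerate minimum at $\rho=\theta_1=\theta_2=0$. There $\eta\cdot(\lambda,v)$ and $\det(\eta,\sigma)$ are non-zero multiples of $\eta_1+\eta_2$. On the scale $t^{-1/2}$ of these variables, $U\Omega$ has size $t^{-1}$, while $U\ell(Y^{-1})=O(t^{-3/2})$. So \eqref{eq:explicit} gives
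\[
I^\pm\sim C\,t^{k+l+2}e^{-2\pi t}(\eta_1+\eta_2)^{2k}\int_{\R^3}\theta_1(\theta_1+\theta_2)\,e^{-\pi t(\rho^2+\theta_1^2+\theta_2^2)}\,d\rho\,d\theta_1d\theta_2
\]
with $C\neq0$, for $\eta_1+\eta_2\neq0$. The last integral is positive. Thus $I^\pm$ is non-zero and tends to zero, so it is not constant.
\end{proof}

We also need enough auxiliary forms $g$. For real $K$ the argument is suggested by the rational period functions of Duke, Imamo\=glu and T\'oth \cite{DIT}.

\begin{lemma}\label{lem:g}
Suppose that $D>0$, or that $D<0$ and $\chi$ has type $m\geq0$. Then there is a $g$ in $M^!_0(N)$ or $M^!_{-2}(N)$ with $g_\chi\neq0$. The same holds for $g'_\chi$.
\end{lemma}

\begin{proof}
Let $D<0$ and $l=0$. The coefficient of $\zeta^m$ in $g_\chi$ is a combination, with non-zero weights, of the $m$-th Taylor coefficients of $g$ at the Heegner points. These points are distinct on the affine curve $\G\backslash\h$. The orders of their stabilizers divide $m$, because $\chi$ is trivial on units. So the Taylor coefficients can be prescribed freely.

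Let $D>0$. Up to a fixed non-zero function, $g_\chi$ is the number
\[
\sum_{Q}\int_{\G_Q\backslash C_Q}g(z)\,\frac{\Phi_Q(z)\,dz}{Q(z)^{l+1}},\qquad\Phi_Q(z)=c_Q\Big(\frac{z-w_Q}{z-w'_Q}\Big)^{i\nu}.
\]
Here $Q=[a,b,c]$ runs through the $\G$-classes of discriminant $D$ with $N\mid a$ and $b\equiv r\pmod{2N}$, and $C_Q$ is the oriented geodesic between the roots $w_Q$ and $w'_Q$. The constants $c_Q\neq0$ and $\nu\in\R$ do not depend on $l$. We extend $\Phi_Q$ equivariantly to all such forms, and put $\Phi_Q=0$ for other $Q$. Allowing for both orientations, the total density on $C_Q$ is
\[
\psi_Q=Q^{-l-1}\big(\Phi_Q+(-1)^l\Phi_{-Q}\big).
\]
Fix a form $Q_0$ of the family, and choose $l\in\{0,1\}$ with $\psi_{Q_0}\neq0$.

Suppose that $g_\chi=0$ for all $g\in M^!_{-2l}(N)$. These forms are the algebraic sections of a line bundle on an affine curve, so they are dense in the holomorphic sections. (To handle elliptic points, pass to a torsion-free normal subgroup and take invariants.) By Serre duality on this open curve, the above functional is $\bar\partial\Psi$ for a compactly supported distribution $\Psi$ of weight $2l+2$. On $\h$, the function $\Psi$ is holomorphic off the geodesics and vanishes near all cusps. Across $C_Q$ it jumps by a fixed non-zero multiple of $\psi_Q$.

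Follow a path from $\infty$ to a rational point beneath $C_{Q_0}$. It crosses finitely many geodesics, and the jumps must add up to zero, identically on $\h$. But $\psi_{Q_0}$ is unbounded near $w_{Q_0}$. The other jumps are bounded there, since distinct closed geodesics have no common endpoint. This is a contradiction. For $g'_\chi$ replace $r$ by $-r$.
\end{proof}

We use Waldspurger's theorem in the following form.

\begin{theorem}[Waldspurger \cite{Wa}]\label{thm:wald}
Let $G\in S_{2k+2}(N)$ be a newform, and suppose that all primes dividing $N$ split in $K$. If $D<0$ and $\chi$ has type $|m|\leq k$, then $L(G/K,\chi,k+1)=0$. If $D>0$, or if $D<0$ and $m>k$, then each of $G_\chi$ and $G'_\chi$ vanishes if and only if $L(G/K,\chi,k+1)=0$.
\end{theorem}

In the first case the root number is $-1$. In the other cases the Taylor coefficients of $G_\chi$ are the toric periods of the $R^jG$, and one of these is a test vector. Indeed, at $p\nmid N$ the spherical vector is a test vector by \cite{GP}. At split places, including $p\mid N$, the local functional is Hecke's zeta integral, which is non-zero on the new vector. At a complex place it is the projection to weight $2m$. See \cite{Po,MW} for explicit formulas. Note also that $L(G/K,\bar\chi,s)=L(G/K,\chi,s)$, since $\bar\chi$ is the Galois conjugate of $\chi$.

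\begin{proof}[Proof of Theorem \ref{intro:thm2}]
Suppose that the $L$-value vanishes. By Theorem \ref{thm:wald} and \eqref{eq:type} we have $G_{\bar\chi}=G'_\chi=0$. So $f_\chi$ and $f'_{\bar\chi}$ are holomorphic, and $\cB_\chi$ is independent of $Y$ by Propositions \ref{prop:factor} and \ref{prop:local}.

Suppose that it does not vanish. If $D<0$, then $|m|>k$. Assume first that $D>0$ or $m<-k$. In the latter case $g'_\chi=0$ for every holomorphic $g$, by \eqref{eq:type}. So in both cases $\cB_\chi$ is a non-zero multiple of $I^+(Y;f_\chi,g_{\bar\chi})$. We have $\xi f_\chi=G_{\bar\chi}\neq0$ by Theorem \ref{thm:wald}, and Lemma \ref{lem:g} provides a $g$ with $g_{\bar\chi}\neq0$. By Proposition \ref{prop:local}, $\cB_\chi$ depends on $Y$. If $m>k$, the term $I^+$ vanishes instead, and the same argument applies to $I^-(Y;f'_{\bar\chi},g'_\chi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:cor}]
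Suppose that $\LO$ is meromorphic and that $G=\xi f\neq0$. Let $D<-4$ be fundamental with $D\equiv r^2\pmod4$, and let $\chi$ have type $k+1$. Since $\cB_{\bar\chi}$ is independent of $Y$, Propositions \ref{prop:factor} and \ref{prop:local} show that $G_\chi=0$ or $g_\chi=0$. Both $G$ and $\tilde g=R^{k+l+1}g$ have weight $2k+2$. Fourier inversion over these $\chi$ gives
\[
\sum_\fa\overline{(G|h_{\fc\fa})(\vartheta)}\;(\tilde g|h_\fa)(\vartheta)=0\qquad\text{for all }\fc.
\]
For large $|D|$, Duke's theorem \cite{Du} lets us choose $\fc$ such that $\alpha_{\fc,r}$ lies in a fixed closed disc on which $G$ has no zero. Let $n\geq1$ be the order of the pole of $g$. The principal class has height $\sqrt{|D|}/2$ and contributes $\gg e^{\pi n\sqrt{|D|}}$. All other classes have height at most $\sqrt{|D|}/4$, and together they contribute $O(|D|^Ce^{\pi n\sqrt{|D|}/2})$. This is a contradiction.
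\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Genus characters}
Let $\Delta\equiv r^2\pmod{4N}$ be a fundamental discriminant, and let $h\in\Z/2N\Z$. Take $g=1$ and $\phi(\lambda)=\phi_{rh}(\lambda)\chi_\Delta(Q_1)$. Let $T$ be a principal form of discriminant $D=-d|\Delta|$, normalized so that $\det\lambda_2=1$. Then $\lambda_2\in\G$, and we may assume that $\lambda_2=1$. The map $\lambda_1\mapsto Q_1$ now identifies the orbits with the $\G$-classes of positive and negative definite forms $[a,b,c]$ of discriminant $D$ with $N\mid a$ and $b\equiv rh\pmod{2N}$. Hence $\mt^++\mt^-$ is the trace $\mt_{\Delta,r}(f;d,h)$ of \cite{Al}. By Theorem \ref{thm:main}, the radial coefficients of $\LE$ for even $k$ and of $\LO$ for odd $k$ are
\[
|D|^{k/2}\,\mt_{\Delta,r}(f;d,h)\qquad\text{and}\qquad|D|^{-(k+1)/2}\,\mt_{\Delta,r}(f;d,h).
\]
Up to factors independent of $d$, these are the coefficients in \cite[Theorem 1.1]{Al}.

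\subsection{The singular moduli of the partition function}
Bruinier and Ono \cite{BO} give an $f\in M^!_{-2}(6)$ with real coefficients such that $P=Rf$ has trace $(24n-1)p(n)$ over the Heegner points with $D=1-24n$ and $r=1$. By Theorem \ref{intro:thm1}, $\LE(Z,f,f)$ is a meromorphic Siegel modular form of weight $\Sym^2\otimes\det^2$. For fundamental $D$ its radial coefficients are
\[
2\,\Re\sum_\fa P(\alpha_{\fc\fa,1})P(\alpha_{\fa,1}),
\]
and their sum over $\fc$ is $2(24n-1)^2p(n)^2$. For $n=1$ the three values of $P$ are the roots of $x^3-23x^2+\frac{3592}{23}x-419$ \cite{BO}. So the radial coefficient is $9966/23$ for the principal class and $7184/23$ for the two other classes. Their difference gives $\mt_{\chi,1}(f)\,\mt_{\bar\chi,1}(f)=1391/23$ for the cubic characters $\chi$ of $\Q(\sqrt{-23})$.

\end{document}
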